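\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amssymb,amsmath}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\arsinh}{\mathop{\rm arsinh}}
\begin{document}

\title{Entanglement discontinuity and the entangling capacity of a beam splitter}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the largest change of entanglement entropy that a beam splitter can produce, for every mixing angle $\varphi$ and every mean photon number $N$ per mode. The input may be non-Gaussian, already entangled, and attached to arbitrary ancillas. The answer is an explicit function, and it is attained by a rotated pair of two-mode squeezed vacua. It follows that the two-mode states of Kalev, Khanna and Revzen have the steepest entanglement of all states of the same energy. We also show that, as $N\rightarrow\infty$, a discontinuity is possible exactly when $N\varphi$ does not tend to zero, and we find its largest size. The result gives the entangling capacity of every passive linear interferometer.
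\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Entanglement is created by interaction, and a weak interaction is expected to create little of it. In finite dimensions this expectation is a theorem: the rate of change of the entanglement entropy is bounded in terms of the norm of the Hamiltonian and the dimension of the interacting systems \cite{bravyi,sie}. The largest increase that a given unitary can produce, with ancillas and initial entanglement allowed, is called its entangling capacity. It also governs the generation of entanglement by many uses of the unitary \cite{bhls}. Exact values are rare. The best known example is the rate of $1.9123$ ebits per unit time for the Ising interaction \cite{dur,childs}.

Oscillators behave differently. Arbitrarily entangled states lie arbitrarily close to any product state \cite{esp}, and a nonlinear medium followed by a beam splitter can generate any amount of entanglement in any short time \cite{enk}. Kalev, Khanna and Revzen (KKR) found a Gaussian example \cite{kkr}. They rotated a two-mode squeezed state by an angle $\theta$ in the phase space of one collective mode. The entanglement vanishes at $\theta=\pi/2$, and the dip around this point becomes a discontinuity at infinite squeezing. Up to local phases, their rotation is a beam splitter of angle $\theta/2$.

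Continuity is restored by a bound on the energy \cite{esp,winter}. This raises a quantitative question: at a given energy, how much can such a rotation change the entanglement, and which states change the most? Several partial answers are known. For Gaussian states, Ref.~\cite{kraus} found the optimal two-mode entangling rates, Ref.~\cite{wep} studied the negativity that passive optics can create, and Ref.~\cite{eisert} bounded the rate in the presence of ancillas by an unspecified function of the norm of the covariance matrix. For arbitrary states, the growth at long times is known \cite{dph}. Recent work has settled the entanglement of formation of Gaussian states \cite{adesso,gao}, the entropy photon-number inequality for independent inputs \cite{epni}, and the energy-constrained two-way capacities of the pure-loss channel, in which one input port is empty and one output is discarded \cite{falco,pirandola}. As far as we know, the entangling capacity of the beam splitter itself has not been determined. The difficulty is that the gain is a difference of two entropies, one at the output and one at the input. Replacing a state by the Gaussian state with the same moments raises both.

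Here we answer the question for all angles and energies. Alice holds a mode $a$ and Bob a mode $b$, and each holds an ancilla with an arbitrary separable Hilbert space. Let $E(\psi)$ be the entanglement entropy, in nats, of a pure state $\psi$ of the whole system. The beam splitter is $U_\varphi=e^{\varphi(a^\dagger b-ab^\dagger)}$, and its capacity is
\begin{equation}\label{cap}
C(\varphi,N)=\sup_\psi\,[E(U_\varphi\psi)-E(\psi)].
\end{equation}
The supremum runs over all $\psi$ with $E(\psi)<\infty$ and $\langle a^\dagger a+b^\dagger b\rangle\le 2N$. The energy of the ancillas is unrestricted. Up to local phases every beam splitter has $0\le\varphi\le\pi/2$. For these angles we prove that
\begin{equation}\label{main}
C(\varphi,N)=\max_{0\le t\le\pi/2-\varphi}\,[\sigma(t+\varphi)-\sigma(t)],
\end{equation}
where
\begin{equation}\label{sigma}
\sigma(t)=2g\Big(\tfrac12\sqrt{1+4N(N+1)\sin^2t}-\tfrac12\Big)
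\end{equation}
and $g(n)=(n+1)\ln(n+1)-n\ln n$.

The proof mixes the given state with a Gaussian reference along a suitable path. Interpolations of this general kind underlie the quantum entropy power inequalities \cite{ks,dpt}. The entangling rate is written in the Schmidt basis, as in Refs.~\cite{dur,childs}, and is bounded by a $2\times2$ quadratic form for each pair of Schmidt coefficients. Adesso used such forms for the entanglement of formation \cite{adesso}. The new ingredients are the path, Eq.~(\ref{path}), and the inequality that holds along it, Eq.~(\ref{key}).

In Sec.~\ref{sec:2} we describe the KKR states and a four-mode relative of them which attains Eq.~(\ref{main}). Section~\ref{sec:3} treats the entangling rate of an arbitrary state. In Sec.~\ref{sec:4} we show that no state exceeds Eq.~(\ref{main}), and in Sec.~\ref{sec:5} we apply the result to the discontinuity. We close with interferometers, repeated uses, and the questions that remain open.

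\section{Rotated Squeezed States}\label{sec:2}

The beam splitter conserves $a^\dagger a+b^\dagger b$ and acts as
\begin{align}
U_t^\dagger aU_t&=a\cos t+b\sin t,\nonumber\\
U_t^\dagger bU_t&=b\cos t-a\sin t.
\end{align}
For $N=0$ the two modes are in the vacuum and Eq.~(\ref{main}) is trivial. We therefore take $N>0$ and set
\begin{equation}
V=2N+1,\quad Y=\sqrt{V^2-1},\quad \omega_0=\ln\frac{N+1}{N}.
\end{equation}
Then $Y\sinh(\omega_0/2)=1$ and $Y\cosh(\omega_0/2)=V$. A Gaussian mode with symplectic eigenvalue $\nu=\sqrt{1+y^2}$ (the vacuum has $\nu=1$) has purity $1/\nu$ and entropy \cite{weedbrook}
\begin{equation}
G(y)=g\Big(\frac{\nu-1}{2}\Big).
\end{equation}
In this notation $\sigma(t)=2G(Y\sin t)$.

The KKR rotation is $T(\theta)=e^{-i\theta(a+b)^\dagger(a+b)/2}$. It is the product of local phase shifts and $e^{-i\theta(a^\dagger b+ab^\dagger)/2}$, and a phase shift of $b$ turns the latter into $U_{\theta/2}$. The KKR state with squeezing $r$ has $N=\sinh^2r$ and $Y=\sinh2r$. At $\theta=\pi/2$ it is a product of two equally squeezed vacua. The rotation keeps $\langle a^\dagger a\rangle=N$ and gives $2|\langle a^2\rangle|=Y|\sin\theta|$, so that $\nu^2=V^2-4|\langle a^2\rangle|^2=1+Y^2\cos^2\theta$. The linear entropy computed in Ref.~\cite{kkr} is $1-1/\nu$, and the entanglement entropy is
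\begin{equation}\label{kkrE}
E_{\rm KKR}(\theta)=\tfrac12\,\sigma(\pi/2-\theta).
\end{equation}

Now let each party prepare, between its mode and one ancilla mode, the two-mode squeezed vacuum
\begin{equation}\label{tmsv}
|\tau\rangle=\frac1{\sqrt{N+1}}\sum_{n\ge0}q^n|n,n\rangle,\qquad q=e^{-\omega_0/2}.
\end{equation}
Put $\chi_t=U_t(\tau\otimes\tau)$. This state has $N$ photons on average in each of $a$ and $b$. Alice's covariance matrix has diagonal blocks $V\mathbb I$ and off-diagonal block $Y\cos t\,{\rm diag}(1,-1)$. Both of its symplectic eigenvalues equal $(V^2-Y^2\cos^2t)^{1/2}$, and hence
\begin{equation}
E(\chi_t)=\sigma(t).
\end{equation}
Denote the right side of Eq.~(\ref{main}) by $\Delta(\varphi,N)$. Since $U_\varphi\chi_t=\chi_{t+\varphi}$, we already have $C\ge\Delta$.

We shall need the shape of $\sigma'$. Define
\begin{equation}
H(\omega)=Y^2\sinh^2\frac\omega2-1,\qquad \zeta(\omega)=\frac{\sinh\omega}{\omega}.
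\end{equation}
For $0<t<\pi/2$ let $w=w(t)>\omega_0$ be the solution of
\begin{equation}\label{wdef}
H(w)=\cot^2t.
\end{equation}
The symplectic eigenvalue above is then $\coth(w/2)$, and differentiation gives
\begin{equation}\label{sigmap}
\sigma'(t)=\frac{2\cot t}{\zeta(w)}.
\end{equation}
This is positive and tends to zero at both ends of the interval. At fixed $t$ it grows with $N$, because $w$ decreases. Thus $\Delta$, which is continuous in both arguments, is nondecreasing in $N$.

Here and in Sec.~\ref{sec:3} we use Descartes' rule for entire power series \cite{polya}: the number of positive zeros, counted with multiplicity, does not exceed the number of sign changes in the sequence of nonzero coefficients. For $\gamma>0$, the equation $\sigma'=\gamma$ reads $4w^2H(w)-\gamma^2\sinh^2w=0$. The coefficient of $w^{2n}/(2n)!$ on the left is $0$ for $n=0$, is $-8-2\gamma^2$ for $n=1$, and is
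\begin{equation}
4^n\big[4Y^2n(2n-1)4^{-n}-\gamma^2/2\big]
\end{equation}
for $n\ge2$. The bracket decreases with $n$, so there are at most two sign changes. Therefore $\sigma'$ takes no positive value more than twice. It increases strictly to a single maximum and then decreases strictly.

Let $0<\varphi<\pi/2$. The derivative of $\sigma(t+\varphi)-\sigma(t)$ is positive at $t=0$ and negative at $t=\pi/2-\varphi$. The maximum in Eq.~(\ref{main}) is thus reached at an interior point $t_1$. With $t_2=t_1+\varphi$, the shape of $\sigma'$ gives
\begin{equation}\label{window}
\sigma'(t)>\sigma'(t_1)=\sigma'(t_2)>0\quad{\rm for}\quad t_1<t<t_2.
\end{equation}

\section{Entangling Rates}\label{sec:3}

In this section each party holds finitely many modes and a finite-dimensional ancilla, and all moments of the photon number in the state $\Psi$ are finite. These restrictions are removed at the end of Sec.~\ref{sec:4}.

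Write $\Psi=\sum_i\sqrt{p_i}\,|i\rangle|i\rangle$. Adding unused ancilla levels if necessary, we complete the Schmidt vectors to orthonormal bases, and allow $p_i=0$. Let $X$ be a linear combination of Alice's ladder operators and $Z$ one of Bob's. We put
\begin{equation}
x_{ij}=\langle i|X|j\rangle,\qquad z_{ij}=\langle j|Z|i\rangle.
\end{equation}
Note the order of the indices on Bob's side. These numbers exist whenever $p_i+p_j>0$, since a Schmidt vector of nonzero weight lies in the domain of the ladder operators. The symbol $\sum$ will denote a sum over such pairs, and $\sum'$ a sum over the pairs with $p_ip_j>0$. We have
\begin{align}\label{comp}
\langle ij|X\Psi\rangle&=\sqrt{p_j}\,x_{ij},&\langle ji|X^\dagger\Psi\rangle^*&=\sqrt{p_i}\,x_{ij},\nonumber\\
\langle ij|Z\Psi\rangle&=\sqrt{p_i}\,z_{ij},&\langle ji|Z^\dagger\Psi\rangle^*&=\sqrt{p_j}\,z_{ij}.
\end{align}
For $p_ip_j>0$ define $\omega=\ln(p_i/p_j)$ and $\mu=2\sqrt{p_ip_j}$, so that
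\begin{equation}\label{mu}
\mu\cosh\frac\omega2=p_i+p_j,\qquad \mu\sinh\frac\omega2=p_i-p_j.
\end{equation}
We drop the indices $ij$ on $\omega$, $\mu$, $x$ and $z$ when no confusion can arise. Consider the real bilinear form
\begin{equation}\label{R}
R(X,Z)={\sum}'\mu\,\omega\re(xz^*).
\end{equation}
Since $\mu|\omega|\le2(p_i+p_j)$, Eq.~(\ref{comp}) gives
\begin{equation}\label{dom}
{\sum}'\mu|\omega||xz|\le\langle X^\dagger X+XX^\dagger+Z^\dagger Z+ZZ^\dagger\rangle.
\end{equation}

The form $R$ is an entangling rate. Suppose that $\Psi$ evolves smoothly, with bounded moments, under a generator that is a finite sum of terms $X^\dagger Z-XZ^\dagger$ and of local anti-Hermitian quadratic terms. Then $E$ is absolutely continuous, and $\dot E$ is the sum of the corresponding $R(X,Z)$.

To see this, let $\rho$ be Alice's state, and for $\delta>0$ put $\eta_\delta(p)=-\int_0^p\ln(p'+\delta)\,dp'$. The derivative of $\tr\eta_\delta(\rho)$ is $\tr[\dot\rho\,\eta_\delta'(\rho)]$. This identity is clear for polynomials vanishing at zero, and it extends to $\eta_\delta$ by uniform approximation of $\eta'_\delta$ on $[0,1]$. With $L_i=\ln(p_i+\delta)$, the derivative is thus
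\begin{equation}
-2\re\sum_iL_i\sqrt{p_i}\,\langle ii|\dot\Psi\rangle.
\end{equation}
A local term makes $\langle ii|\dot\Psi\rangle$ imaginary and contributes nothing. A term $X^\dagger Z-XZ^\dagger$ adds $\sum_j\sqrt{p_j}\,(x_{ji}^*z_{ji}-x_{ij}z_{ij}^*)$ to $\langle ii|\dot\Psi\rangle$, and so it contributes $\sum'\mu(L_i-L_j)\re(xz^*)$. We integrate over the evolution and let $\delta\rightarrow0$. Then $\tr\eta_\delta(\rho)$ increases to $E+1$. On the other side $|L_i-L_j|\le|\omega|$, so Eq.~(\ref{dom}) allows dominated convergence. This proves the claim.

We now come to the main inequality. Define
\begin{align}
\kappa(\omega)&=Y\sinh\frac{\omega+\omega_0}2=\cosh\frac\omega2+V\sinh\frac\omega2,\nonumber\\
\ell(\omega)&=\frac{\omega+\omega_0}{\kappa(\omega)}.
\end{align}
The function $\ell$ is smooth, positive and bounded, and $\kappa(\omega)\kappa(-\omega)=-H(\omega)$. We associate with $\Psi$ the rate $\Gamma=R(a,b)$ and the quantity $\Xi=\Xi_a+\Xi_b$, where
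\begin{equation}
\Xi_a={\sum}'\mu\,\ell(\omega)|a_{ij}|^2,\quad \Xi_b={\sum}'\mu\,\ell(-\omega)|b_{ij}|^2.
\end{equation}
Fix $0<t<\pi/2$, and let $w=w(t)$. Choose $k$ and $m$ so that $k\zeta(\omega)+m$ is tangent to $\frac12\sqrt{H(\omega)}$ at $\omega=w$. Both $\zeta$ and $\sqrt H$ have positive derivatives there, so $k>0$. In terms of $t$ the two conditions read
\begin{equation}\label{km}
k\zeta(w)+m=\frac{\cot t}2,\qquad k\frac{d\zeta(w)}{dt}=-\frac1{2\sin^2t}.
\end{equation}
We claim that {\it every state with $\langle a^\dagger a+b^\dagger b\rangle=2N$ obeys}
\begin{equation}\label{key}
\Gamma-m\,\Xi\le4k.
\end{equation}

For the proof we introduce an even and an odd function,
\begin{align}
P(\omega)&=\epsilon\,(\cosh w-\cosh\omega),\nonumber\\
Q(\omega)&=k\sinh\omega+m\omega,
\end{align}
and fix $\epsilon$ by $P(\omega_0)=Q(\omega_0)$. This is possible because $w>\omega_0$. The expression $P+Q-m(\omega+\omega_0)$ is a homogeneous quadratic form in $\cosh(\omega/2)$ and $\sinh(\omega/2)$ which vanishes at $\omega=-\omega_0$. It is therefore divisible by $\kappa$. Hence there are real $\alpha$ and $\beta$ with
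\begin{equation}\label{d}
d(\omega)\equiv\frac{P+Q}{\kappa}=\alpha\cosh\frac\omega2+\beta\sinh\frac\omega2+m\,\ell(\omega).
\end{equation}
Multiplying by $\kappa$ and comparing odd parts, we find
\begin{equation}\label{ab}
V\alpha+\beta=2k.
\end{equation}
We shall show that, for all real $\omega$,
\begin{equation}\label{pos}
d(\omega)\ge0,\qquad d(\omega)\,d(-\omega)\ge\omega^2/4.
\end{equation}

Consider the even entire function
\begin{align}\label{F}
F(\omega)&=-H(\omega)\big[d(\omega)d(-\omega)-\omega^2/4\big]\nonumber\\
&=P^2-Q^2+\omega^2H/4.
\end{align}
It vanishes at $\omega_0$, where $P=Q$ and $H=0$. It vanishes at least to second order at $w$: this holds for $P^2$ by definition, and for $Q^2-\omega^2H/4$ by the tangency. So $F$ has at least three positive zeros, counted with multiplicity.

Expand $F=\sum_nf_n\omega^{2n}/(2n)!$, and define, for real $n$,
\begin{align}
B(n)={}&\tfrac12(\epsilon^2-k^2)4^n+\tfrac14Y^2n(2n-1)\nonumber\\
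&-4kmn-2\epsilon^2\cosh w.
\end{align}
The coefficients are
\begin{align}
f_0&=P(0)^2\ge0,\nonumber\\
f_1&=B(1)-2m^2-\tfrac14Y^2-\tfrac12<B(1),\nonumber\\
f_n&=B(n)\qquad(n\ge2).
\end{align}
Moreover $B(0)<0$, since $k>0$ and $\cosh w>1$.

Suppose that $\epsilon^2\ge k^2$. Then $B$ is convex, and on $n>0$ it changes sign once, from negative to positive. Once an $f_n$ with $n\ge1$ is positive, so are all later ones. The sequence $f_0,f_1,\dots$ then has at most two sign changes, which contradicts the existence of three zeros.

Hence $\epsilon^2<k^2$. Now $B'''<0$, so $B$ has at most three real zeros. One of them is negative, because $B(0)<0$ and $B\rightarrow+\infty$ as $n\rightarrow-\infty$. The set of $n>0$ on which $B>0$ is therefore an interval, and the integers $n\ge1$ with $f_n>0$ are consecutive. The sequence $f_0,f_1,\dots$ has at most three sign changes. By Descartes' rule, the simple zero $\omega_0$ and the double zero $w$ are the only positive zeros of $F$.

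Since $\epsilon^2<k^2$, the function $F$ is negative for large $\omega$. It follows that $F\le0$ for $\omega>\omega_0$ and $F>0$ for $0<\omega<\omega_0$. The factor $-H$ has the same signs. Equation~(\ref{F}), with continuity, now gives the second inequality in Eq.~(\ref{pos}). In particular $d$ has no zero with $\omega\ne0$. Since $d(w)=w\cot t/[2\kappa(w)]>0$, it is positive for $\omega>0$, and then also for $\omega<0$. This proves Eq.~(\ref{pos}). Letting $\omega\rightarrow\pm\infty$ in Eq.~(\ref{d}), we also obtain $\alpha\ge|\beta|$.

By Eq.~(\ref{pos}), each pair with $p_ip_j>0$ satisfies
\begin{equation}
\omega\re(a_{ij}b_{ij}^*)\le d(\omega)|a_{ij}|^2+d(-\omega)|b_{ij}|^2.
\end{equation}
We multiply by $\mu$, sum, and use Eq.~(\ref{mu}):
\begin{align}
\Gamma-m\,\Xi\le{}&\alpha\sum(p_i+p_j)\big(|a_{ij}|^2+|b_{ij}|^2\big)\nonumber\\
&+\beta\sum(p_i-p_j)\big(|a_{ij}|^2-|b_{ij}|^2\big).
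\end{align}
On the right we have included the pairs with one vanishing weight. Their contribution is nonnegative because $\alpha\ge|\beta|$. By Eq.~(\ref{comp}), the first sum is $\langle a^\dagger a+aa^\dagger+b^\dagger b+bb^\dagger\rangle=2V$, and the second is $\langle[a,a^\dagger]+[b,b^\dagger]\rangle=2$. The right side is thus $2V\alpha+2\beta=4k$, by Eq.~(\ref{ab}). This proves Eq.~(\ref{key}).

\section{Entangling Capacity}\label{sec:4}

We now prove that $C\le\Delta$. Let $0<\varphi<\pi/2$. Assume first that $\psi$ has finite-dimensional ancillas and bounded photon number, and that $\langle a^\dagger a+b^\dagger b\rangle=2N$ exactly. Let $t_1$ and $t_2$ be as in Eq.~(\ref{window}).

We give Alice two more modes, $e$ and $u$, and Bob two more, $f$ and $v$. The pairs $(f,u)$ and $(e,v)$, each shared between the parties, are prepared in the state~(\ref{tmsv}). With
\begin{equation}
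W_\lambda=\exp[\lambda(a^\dagger f-af^\dagger+b^\dagger e-be^\dagger)]
\end{equation}
we define the two-parameter family
\begin{equation}\label{family}
\Psi(t,\lambda)=U_tW_\lambda\big[(U_{-t_1}\psi)\otimes\tau_{fu}\otimes\tau_{ev}\big].
\end{equation}
Section~\ref{sec:3} applies to these states. Their entanglement $E(t,\lambda)$ is Lipschitz continuous, by Eq.~(\ref{dom}). At $\lambda=0$ the added pairs contribute the constant $2g(N)$, so
\begin{equation}\label{ends}
E(t_2,0)-E(t_1,0)=E(U_\varphi\psi)-E(\psi).
\end{equation}
We are free to evaluate this difference along any path from $(t_1,0)$ to $(t_2,0)$.

Write $n_a=\langle a^\dagger a\rangle$ and $n_b=\langle b^\dagger b\rangle$ in the state $\Psi(t,\lambda)$. Initially the modes $e$ and $f$ have zero mean, contain $N$ photons each, and are uncorrelated with $a$, $b$ and each other. Hence, throughout the family,
\begin{equation}\label{energy}
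n_a+n_b=2N\cos^2\lambda+2N\sin^2\lambda=2N.
\end{equation}

Put $c=\cos t$ and $s=\sin t$. The generator of $t$ is $a^\dagger b-ab^\dagger$. The generator of $\lambda$ is that of $W_\lambda$ conjugated by $U_t$, namely
\begin{align}
&c\,(a^\dagger f-af^\dagger)-c\,(e^\dagger b-eb^\dagger)\nonumber\\
&\quad+s\,(a^\dagger e-ae^\dagger)-s\,(b^\dagger f-bf^\dagger).
\end{align}
The last two terms are local. The rates in the two directions are therefore
\begin{equation}\label{partial}
\partial_tE=\Gamma,\qquad\partial_\lambda E=c\,[R(a,f)-R(e,b)].
\end{equation}

The second rate can be expressed through $\Gamma$ and $\Xi$. Take $0<t,\lambda<\pi/2$. The unitary $U_tW_\lambda$ carries the mode $f$ into $\tilde f=X+Z$, where
\begin{equation}\label{XZ}
X=c\sin\lambda\;a,\qquad Z=\cos\lambda\;f-s\sin\lambda\;b.
\end{equation}
The state~(\ref{tmsv}) obeys $f\tau=qu^\dagger\tau$ and $qf^\dagger\tau=u\tau$. Hence $\tilde f\Psi=qu^\dagger\Psi$ and $q\tilde f^\dagger\Psi=u\Psi$. With $r_{ij}=\langle i|u^\dagger|j\rangle$, Eq.~(\ref{comp}) turns these relations into
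\begin{align}
\sqrt{p_j}\,x+\sqrt{p_i}\,z&=q\sqrt{p_j}\,r_{ij},\nonumber\\
q(\sqrt{p_i}\,x+\sqrt{p_j}\,z)&=\sqrt{p_i}\,r_{ij}.
\end{align}
For $p_ip_j>0$ we eliminate $r_{ij}$. Using $q^2=N/(N+1)$ we get $x=-\kappa(\omega)z$, and consequently
\begin{equation}\label{null}
(\omega+\omega_0)\re(xz^*)=-\ell(\omega)|x|^2.
\end{equation}
This also holds at $\omega=-\omega_0$, where both sides vanish.

Next, the coefficient of $f$ in $W_\lambda^\dagger U_t^\dagger aU_tW_\lambda$ is $c\sin\lambda$. The initial product form then gives $\langle a^\dagger\tilde f\rangle=Nc\sin\lambda$. Therefore
\begin{align}\label{cross}
{\sum}'\mu\re(xz^*)&=2\re\langle X^\dagger(\tilde f-X)\rangle\nonumber\\
&=2c^2\sin^2\lambda\,(N-n_a).
\end{align}
Equations~(\ref{null}) and (\ref{cross}) yield
\begin{equation}
R(X,Z)=-c^2\sin^2\lambda\,[\Xi_a+2\omega_0(N-n_a)].
\end{equation}
We insert Eq.~(\ref{XZ}) on the left and solve for $R(a,f)$:
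\begin{equation}\label{Raf}
R(a,f)=\tan\lambda\,[s\Gamma-c\,\Xi_a-2c\,\omega_0(N-n_a)].
\end{equation}

The mode $e$ is treated in the same way, with the parties exchanged. It is carried into $X+Z$, where now $X=\cos\lambda\,e+s\sin\lambda\,a$ and $Z=c\sin\lambda\,b$. Its partner $v$ belongs to Bob, so the elimination gives $z=-\kappa(-\omega)x$. Thus $(\omega-\omega_0)\re(xz^*)=\ell(-\omega)|z|^2$, and Eq.~(\ref{cross}) holds with $n_b$ in place of $n_a$. It follows that
\begin{equation}\label{Reb}
R(e,b)=-\tan\lambda\,[s\Gamma-c\,\Xi_b-2c\,\omega_0(N-n_b)].
\end{equation}
When Eqs.~(\ref{Raf}) and (\ref{Reb}) are inserted in Eq.~(\ref{partial}), the terms with $\omega_0$ cancel by Eq.~(\ref{energy}). We are left with
\begin{equation}\label{dlam}
\partial_\lambda E=\tan\lambda\,(2sc\,\Gamma-c^2\,\Xi).
\end{equation}

We now choose the path $\lambda(t)\in[0,\pi/2)$ defined by
\begin{equation}\label{path}
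\cos^2\lambda(t)=\frac{\sigma'(t_1)}{\sigma'(t)},\qquad t_1\le t\le t_2.
\end{equation}
By Eq.~(\ref{window}) it is continuous, starts and ends at $\lambda=0$, and is smooth and positive in between. Since $\lambda'\tan\lambda=\sigma''/(2\sigma')$, the rate along the path is
\begin{equation}\label{total}
\frac{dE}{dt}=\Big(1+sc\frac{\sigma''}{\sigma'}\Big)\Gamma-\frac{c^2\sigma''}{2\sigma'}\,\Xi.
\end{equation}
The logarithmic derivative of Eq.~(\ref{sigmap}), together with Eq.~(\ref{km}), gives
\begin{equation}
sc\frac{\sigma''}{\sigma'}=\frac{\cot t}{2k\zeta(w)}-1=\frac{m}{k\zeta(w)}.
\end{equation}
The coefficients of $\Gamma$ and $-\Xi$ in Eq.~(\ref{total}) are thus $\sigma'/(4k)$ and $m\sigma'/(4k)$. Equation~(\ref{energy}) allows us to apply Eq.~(\ref{key}) at each point of the path, and we obtain
\begin{equation}
\frac{dE}{dt}=\frac{\sigma'(t)}{4k}\,(\Gamma-m\,\Xi)\le\sigma'(t).
\end{equation}
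We integrate over compact subintervals of $(t_1,t_2)$ and pass to the endpoints by continuity. With Eq.~(\ref{ends}) the result is
\begin{equation}\label{bound}
E(U_\varphi\psi)-E(\psi)\le\sigma(t_2)-\sigma(t_1)=\Delta(\varphi,N).
\end{equation}

Finally, let $\psi$ be any state admitted in Eq.~(\ref{cap}). Let $\Pi_n$ be the product of the projectors on at most $n$ photons in $a$ and in $b$, and of finite-rank projectors on the two ancillas that increase to the identity. Put $\psi_n=\Pi_n\psi/\|\Pi_n\psi\|$. The mean photon number $2N_n$ of $\psi_n$ converges to that of $\psi$. The ordered Schmidt weights of $\Pi_n\psi$ converge to those of $\psi$, and never exceed them, because $\Pi_n$ is a product of local contractions. Since $-p\ln p$ is increasing for $p\le1/e$, dominated convergence gives $E(\psi_n)\rightarrow E(\psi)$. The entropy is lower semicontinuous \cite{wehrl}, and $\Delta$ is continuous and nondecreasing in $N$. Hence
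\begin{align}
E(U_\varphi\psi)&\le\liminf_n\,[E(\psi_n)+\Delta(\varphi,N_n)]\nonumber\\
&\le E(\psi)+\Delta(\varphi,N).
\end{align}
Lower semicontinuity extends this to $\varphi=\pi/2$, and $\varphi=0$ is trivial. This completes the proof of Eq.~(\ref{main}).

A phase shift of $b$ turns $U_\varphi$ into its inverse. The entanglement therefore cannot decrease by more than $C(\varphi,N)$ either.

\section{Size of the Discontinuity}\label{sec:5}

We first consider infinitesimal rotations. By Eq.~(\ref{sigmap}), the largest slope of $\sigma$ is
\begin{equation}\label{GammaN}
\Gamma_N=\max_{\omega\ge\omega_0}\frac{2\omega}{\sinh\omega}\sqrt{4N(N+1)\sinh^2\frac\omega2-1}.
\end{equation}
For every state admitted in Eq.~(\ref{cap}), and for $|\theta|\le\pi$, our result gives
\begin{equation}\label{lip}
|E(T(\theta)\psi)-E(\psi)|\le C\Big(\frac{|\theta|}2,N\Big)\le\frac{\Gamma_N}2|\theta|.
\end{equation}
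By Eq.~(\ref{kkrE}), the KKR states reach the slope $\Gamma_N/2$ at their inflection point. Thus {\it no state of the same energy has an entanglement that changes faster}, whether or not it is Gaussian or uses ancillas. For large $N$,
\begin{equation}
\frac{\Gamma_N}{2N}\longrightarrow\max_\omega\frac{\omega}{\cosh(\omega/2)}\approx1.3255.
\end{equation}
In ebits this is the constant $1.9123$ of the Ising interaction \cite{dur,childs}.

We turn to finite rotations. Put $x=Y\sin\varphi$ and
\begin{equation}
J(x)=2\sup_{y\ge0}\,[G(y+x)-G(y)].
\end{equation}
Then, for all $N$ and $0\le\varphi\le\pi/2$,
\begin{equation}\label{sandwich}
\ln(1+x^2)\le C(\varphi,N)\le J(x)\le2\arsinh x.
\end{equation}
The first inequality follows by taking $t=0$ in Eq.~(\ref{main}), since the entropy of a mode is at least $\ln\nu$. The second follows from $\sin(t+\varphi)-\sin t\le\sin\varphi$. The third follows from
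\begin{equation}
G'(y)=\frac{y\arsinh(1/y)}{\sqrt{1+y^2}}\le\frac1{\sqrt{1+y^2}}.
\end{equation}
The two outer members of Eq.~(\ref{sandwich}) differ by less than $2\ln2$.

Now let $N\rightarrow\infty$ and $\varphi\rightarrow0$, with $2N\varphi\rightarrow x_0<\infty$. Then $x\rightarrow x_0$. For fixed $y$, the choice $\sin t=y/Y$ gives $Y\sin(t+\varphi)\rightarrow y+x_0$. Together with Eq.~(\ref{sandwich}) and the continuity of $J$, this shows that
\begin{equation}\label{jump}
C(\varphi,N)\longrightarrow J(x_0).
\end{equation}
We have $J(0)=0$ and $J(x_0)>0$ for $x_0>0$. If instead $N\varphi\rightarrow\infty$, the capacity diverges as $2\ln(N\varphi)+O(1)$.

This settles when the effect of Ref.~\cite{kkr} can occur. If $N\varphi\rightarrow0$, the entanglement of every sequence of states changes by a vanishing amount. If $2N\varphi\rightarrow x_0>0$, it can jump, and the largest jump is exactly $J(x_0)$.

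The KKR states are optimal for the slope, but not for large jumps. Starting from their product point, a beam splitter with $\varphi\le\pi/4$ gives them the entanglement $G(Y\sin2\varphi)$, which is $\ln x+O(1)$ for large $x$. The states $\chi_{t_1}$ gain $2\ln x+O(1)$, which is asymptotically twice as much.

\section{Conclusions and Remarks}\label{sec:conc}

The entangling capacity of a beam splitter at finite energy is given by Eq.~(\ref{main}). It is attained by two squeezed pairs that have first been mixed through the angle $t_1$, so one ancilla mode per party is enough. For $0<\varphi<\pi/2$ the state $\chi_{t_1}$ is already entangled. For the swap, $\varphi=\pi/2$, the formula reduces to $2g(N)$.

The result extends to any passive interferometer on finitely many modes divided between Alice and Bob. By the cosine-sine decomposition \cite{paige}, such a unitary equals, up to local passive unitaries, a product of beam splitters with angles $\varphi_j\in[0,\pi/2]$ acting on disjoint pairs of modes. At total mean photon number at most $2N$, its entangling capacity is
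\begin{equation}
\max_{N_j\ge0,\ \sum_jN_j\le N}\ \sum_jC(\varphi_j,N_j).
\end{equation}
For the upper bound we apply the beam splitters one at a time and regard the other modes as ancillas. No step changes the photon number in the other pairs. A product of the optimal states attains the bound.

Repeated use brings no advantage, by the argument of Ref.~\cite{bhls}. For a state $\sqrt p\,\psi_1|00\rangle+\sqrt{1-p}\,\psi_2|11\rangle$, where the flags are held by the ancillas, both the gain and the photon number are averages over $\psi_1$ and $\psi_2$. Hence $C$ is concave in $N$. Local measurements and classical communication do not increase the average entanglement of pure states. So $n$ adaptive uses, with at most $2N$ photons per use on average, increase the average entanglement by at most $nC(\varphi,N)$. This value is reached by $n$ copies of $\chi_{t_1}$.

Three questions are not answered here. Without ancillas we have found the optimal rate, but not the optimal gain at a finite angle. The proof uses the conservation of photon number, so it does not cover two-mode squeezers. It is also specific to the von Neumann entropy, and other states may be optimal for the linear entropy.

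\begin{thebibliography}{99}
\bibitem{bravyi} S. Bravyi, Phys. Rev. A {\bf 76}, 052319 (2007).
\bibitem{sie} K. Van Acoleyen, M. Mari\"en, and F. Verstraete, Phys. Rev. Lett. {\bf 111}, 170501 (2013).
\bibitem{bhls} C. H. Bennett, A. W. Harrow, D. W. Leung, and J. A. Smolin, IEEE Trans. Inf. Theory {\bf 49}, 1895 (2003).
\bibitem{dur} W. D\"ur, G. Vidal, J. I. Cirac, N. Linden, and S. Popescu, Phys. Rev. Lett. {\bf 87}, 137901 (2001).
\bibitem{childs} A. M. Childs, D. W. Leung, F. Verstraete, and G. Vidal, Quantum Inf. Comput. {\bf 3}, 97 (2003).
\bibitem{esp} J. Eisert, C. Simon, and M. B. Plenio, J. Phys. A {\bf 35}, 3911 (2002).
\bibitem{enk} S. J. van Enk, Phys. Rev. Lett. {\bf 91}, 017902 (2003).
\bibitem{kkr} A. Kalev, F. C. Khanna, and M. Revzen, {\it Entanglement discontinuity}, arXiv:1003.3504 (2010).
\bibitem{winter} A. Winter, Commun. Math. Phys. {\bf 347}, 291 (2016).
\bibitem{kraus} B. Kraus, K. Hammerer, G. Giedke, and J. I. Cirac, Phys. Rev. A {\bf 67}, 042314 (2003).
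\bibitem{wep} M. M. Wolf, J. Eisert, and M. B. Plenio, Phys. Rev. Lett. {\bf 90}, 047904 (2003).
\bibitem{eisert} J. Eisert, Phys. Rev. Lett. {\bf 127}, 020501 (2021).
\bibitem{dph} G. De Palma and L. Hackl, arXiv:2107.11064 (2021).
\bibitem{adesso} G. Adesso, arXiv:2608.01909 (2026).
\bibitem{gao} Y. Gao and G. Adesso, arXiv:2611.22915 (2026).
\bibitem{epni} OpenAI, {\it The entropy photon-number inequality}, preprint, github.com/openai/math (2026).
\bibitem{falco} A. Falco, F. A. Mele, L. Lami, and V. Giovannetti, arXiv:2610.12365 (2026).
\bibitem{pirandola} S. Pirandola, arXiv:2610.06832 (2026).
\bibitem{ks} R. K\"onig and G. Smith, IEEE Trans. Inf. Theory {\bf 60}, 1536 (2014).
\bibitem{dpt} G. De Palma and D. Trevisan, Commun. Math. Phys. {\bf 360}, 639 (2018).
\bibitem{weedbrook} C. Weedbrook {\it et al.}, Rev. Mod. Phys. {\bf 84}, 621 (2012).
\bibitem{polya} G. P\'olya and G. Szeg\H{o}, {\it Problems and Theorems in Analysis II} (Springer, Berlin, 1976), Part V, Chap.~1.
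\bibitem{wehrl} A. Wehrl, Rev. Mod. Phys. {\bf 50}, 221 (1978).
\bibitem{paige} C. C. Paige and M. Wei, Linear Algebra Appl. {\bf 208/209}, 303 (1994).
\end{thebibliography}

\end{document}
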